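\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\mathfrak d}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
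\newcommand{\hconv}{\mathbin{\nabla}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\rl}{\mathsf Q}
\newcommand{\weyl}{\mathsf W}
\newcommand{\gW}{\mathrm W}
\newcommand{\dM}{\mathrm M}
\newcommand{\E}{\mathrm E}
\newcommand{\tE}{\widetilde{\mathrm E}}
\newcommand{\tF}{\widetilde{\mathrm F}}
\newcommand{\Em}{\mathbf E}
\newcommand{\K}{\mathscr K}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\catC}{\mathscr C}
\newcommand{\Cw}{\mathscr C_w}
\newcommand{\Cwv}{\mathscr C_{w,v}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\seed}{\mathscr S}
\newcommand{\ca}{\mathscr A}
\newcommand{\uca}{\mathscr U}
\newcommand{\uw}{{\underline w}}
\newcommand{\tB}{\widetilde B}
\newcommand{\J}{\mathsf J}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
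\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}

\title[Monoidal seeds via unique factorization]
{Monoidal seeds of the categories $\Cwv$ via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebras, Laurent families, Monoidal categorification,
Quiver Hecke algebras, Richardson varieties}

\begin{document}

\begin{abstract}
Let $R$ be a symmetric quiver Hecke algebra and let $v\le w$ be Weyl group
elements. Kashiwara, Kim, Oh and Park constructed a quantum monoidal seed of the
category $\Cwv$ and showed that the Grothendieck ring $K(\Cwv)$ contains its
quantum cluster algebra and is contained in its upper quantum cluster algebra,
the frozen variables not being inverted. In this paper we give a short proof of
their theorem. The mutations are produced inside $\Cwv$ from unique
factorization in the Grothendieck ring at $q=1$. The monoidal categorification
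of $\Cw$, reflection functors and localized categories are not used. The same
method shows that the second inclusion is an equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite-dimensional graded modules over a \emph{quiver Hecke algebra} $R$
form a monoidal category whose Grothendieck ring is the quantum unipotent
coordinate ring \cite{KL09,R08}. A pair $v\le w$ of Weyl group elements
determines a monoidal subcategory $\Cwv$ \cite{KKOP18}, which is a categorical
model of the \emph{open Richardson variety} of $(w,v)$. Cluster structures on
these varieties were proposed by Leclerc \cite{Lec16} and M\'enard \cite{Men22};
see \cite{CGGLSS25} for finite type and \cite{BY25} for Kac--Moody type.

In a \emph{monoidal categorification} \cite{HL10}, the cluster monomials are
classes of simple objects. For symmetric $R$, Kang--Kashiwara--Kim--Oh
\cite{KKKO18} proved that $\Cw=\catC_{w,\mathrm{id}}$ categorifies in this sense
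the quantum cluster algebra of Gei\ss--Leclerc--Schr\"oer \cite{GLS13}. Starting
from that theorem and the mutation sequence of \cite{Men22,BY25}, Bi \cite{Bi26}
found a quantum cluster subalgebra of $K(\Cwv)$. Kashiwara--Kim--Oh--Park
\cite{KKOP26} then attached to each reduced expression $\uw$ of $w$ an explicit
family $\seed_{\uw,v}$ of simple modules, with an explicit set of frozen members
(see Section~\ref{sec:main}), and proved the following.

\begin{mthm}[{\cite[Theorems 6.8 and 8.2]{KKOP26}}]
Let $R$ be symmetric and $v\le w$. Then $\seed_{\uw,v}$ is a Laurent family and
a completely admissible quantum monoidal seed of $\Cwv$. Its quantum cluster
algebra and upper quantum cluster algebra, with non-invertible frozen variables,
satisfy
\[
\ca_{\uw,v}\subset K(\Cwv)\subset\uca_{\uw,v}.
\]
\end{mthm}

The proof in \cite{KKOP26} inherits the mutations from $\Cw$. The family is
enlarged to a seed of $\Cw$, this seed is placed in the mutation class of
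\cite{GLS13,KKKO18}, and the added vertices are shown to be adjacent to no
exchangeable vertex of $\seed_{\uw,v}$. The argument also uses reflection
functors and an equivalence between localized categories.

We give a proof which needs none of this. Its starting point is a condition on a
\emph{single} real simple module $M$:
\begin{equation}\label{eq:partner}
\text{$\de(M,X)=1$ for some simple module $X$ of the category.}
\end{equation}
Suppose that the Grothendieck ring is factorial at $q=1$. We show that a Laurent
family can be mutated at any member satisfying \eqref{eq:partner}, and that the
result is again a Laurent family (Proposition~\ref{prop:exchange}). Condition
\eqref{eq:partner} does not mention the other members, so they keep it. The new
member also satisfies it, with the old member as $X$. Hence the mutations can be
continued indefinitely, and no cluster structure has to be known in advance
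(Theorem~\ref{thm:criterion}). The hypotheses of this criterion are checked for
$\seed_{\uw,v}$ by one induction on $\ell(w)$, in which no exchange matrix
appears. The outside results we use are basic properties of R-matrices, crystal
operators, cuspidal decompositions and determinantial modules. They are stated
in Section~\ref{sec:prelim}, and no result of \cite{KKOP26} is assumed.

Several ideas come from earlier work. The operator $\K_i$, the family
$\seed_{\uw,v}$, its frozen set and the inductive proof of its Laurent property
are those of \cite{KKOP26}; Laurent families were introduced in \cite{KKOP24}.
Lemma~\ref{lem:div}\,(iii) and Proposition~\ref{prop:exchange} adapt to an
arbitrary member of the family the divisibility arguments applied in
\cite[\S6.1]{KKOP26} to the module $\ang i$ inside $\Cw$, together with an
expansion argument from \cite[\S2.7]{KKOP26}. Lemma~\ref{lem:div}\,(i) is due to
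Kashiwara--Kim \cite{KK19}, and the proof of Lemma~\ref{lem:prime} follows
\cite{GLS13F}. The closest results to our criterion are
\cite[Theorem 7.1.3]{KKKO18}, which assumes that the Grothendieck ring is a
quantum cluster algebra, and the work of Sakamoto \cite{Sak26}. He proves that
Laurent families are completely admissible seeds, and that exchange pairs are
characterized by $\de=1$, in $\Cw$ and in certain categories over quantum affine
algebras. Those categories were already known to be monoidal categorifications.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the
background. Section~\ref{sec:criterion} proves the criterion,
Section~\ref{sec:operators} treats the operators $\K_i$ and $\F_i$, and
Section~\ref{sec:main} completes the proof of the Main Theorem.
Section~\ref{sec:compl} is not needed for that proof. It recovers the comparison
with Leclerc's seed and the independence of $\uw$, and shows that
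$K(\Cwv)=\uca_{\uw,v}$. We do not prove the equality
$\ca_{\uw,v}=\uca_{\uw,v}$ conjectured in \cite{KKOP26}.

\subsection*{Convention}
Grading shifts are ignored unless powers of $q$ are displayed. We write
$\Irr\cC$ for the set of simple objects of $\cC$ up to isomorphism and shift.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quiver Hecke algebras and R-matrices}
Fix a symmetric generalized Cartan matrix indexed by a finite set $I$, with
simple roots $\al_i$, fundamental weights $\La_i$, root lattice $\rl$, cones
$\rl_\pm$ and Weyl group $\weyl$. The invariant form is normalized by
$(\al_i,\la)=\ang{h_i,\la}$, and $\rho=\sum_i\La_i$. Let $R$ be an associated
symmetric quiver Hecke algebra over an arbitrary field, and let
$(R\gmod,\circ,\one)$ be its monoidal category of finite-dimensional graded
modules. An $R(\beta)$-module $X$ has weight $\wt X=-\beta$; its \emph{height}
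is the height of $\beta$. The head of $X\circ Y$ is denoted by $X\hconv Y$.
Duality satisfies $(X\circ Y)^*\simeq q^{(\wt X,\wt Y)}Y^*\circ X^*$, and each
simple module has a unique self-dual shift.

By a \emph{subcategory} we mean a full subcategory $\cC\subset R\gmod$ which
contains $\one$ and is closed under subquotients, extensions, convolution and
shifts. Let $K(\cC)$ be its Grothendieck ring with scalars extended to
$\Z[q^{\pm1/2}]$; it is a domain. Let $A(\cC)$ be its specialization to $\Q$ at
$q^{1/2}=1$. Classes are written $[X]_q\in K(\cC)$ and $[X]\in A(\cC)$. By
\cite{KL09,R08}, $A:=A(R\gmod)$ is the graded dual of $U(\mathfrak n)$. By the
PBW theorem it is therefore a polynomial ring, possibly in infinitely many
variables.

For simple modules $X,Y$ there is a non-zero homomorphism
$\mathbf r_{X,Y}\colon X\circ Y\to q^{-\La(X,Y)}Y\circ X$, the \emph{R-matrix},
and $\de(X,Y):=\frac12\bigl(\La(X,Y)+\La(Y,X)\bigr)$ is a non-negative integer.
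A simple module $M$ is \emph{real} if $M\circ M$ is simple. We use the following
facts from \cite{KKKO15} and \cite[\S\S3.1, 3.2, 4.1]{KKKO18}, where $M,X,Y,Z$
are simple and $M$ is real.

\begin{enumerate}[(R1)]
\item The modules $M\hconv X$ and $X\hconv M$ are simple, and each of them
determines $X$. Up to a scalar, the R-matrices are the only homomorphisms of any
degree between $M\circ X$ and $X\circ M$. The conditions $\de(M,X)=0$,
$M\hconv X\simeq X\hconv M$, and simplicity of $M\circ X$ are equivalent. If
they hold, then $M\circ X\simeq X\circ M$ and we say that $M$ and $X$
\emph{commute}. A product of pairwise commuting real modules is real.
\item For a composition factor $S$ of $X\circ Y$ we have
\[
\La(Z,S)\le\La(Z,X)+\La(Z,Y),\qquad \La(S,Z)\le\La(X,Z)+\La(Y,Z),
\]
with equalities if $X\circ Y$ is simple. If $S$ is a quotient of $X\circ Y$ and
$Z$ is real, the first is an equality when $Z$ commutes with $X$, and the second
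is an equality when $Z$ commutes with $Y$.
\item The module $M\hconv X$ occurs once in $M\circ X$, and it is the only
composition factor $S$ with $\La(M,S)=\La(M,X)$. The same holds for $X\hconv M$
and $\La(-,M)$. Consequently $\de(M,S)\le\max(\de(M,X)-1,0)$ for every
composition factor $S$.
\item If $\de(M,X)=1$, there is an exact sequence
$0\to X\hconv M\to M\circ X\to M\hconv X\to0$.
\end{enumerate}

Iterating (R3), and using the additivity of $\de$ given by (R2), we obtain:
\begin{equation}\label{eq:absorb}
\parbox{.85\textwidth}{if $N$ is a product of pairwise commuting real modules
$N_j$ and $n\gg0$, then every composition factor of $X\circ N^{\circ n}$
commutes with every $N_j$.}
\end{equation}
A real module of $\cC$ is \emph{central} in $\cC$ if it commutes with all of
$\Irr\cC$.

\subsection{Crystal operators}
Let $\ang i$ be the simple $R(\al_i)$-module. We write $\E_i,\E_i^*$ for the
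exact functors removing a letter $i$ on the left and on the right, and
$\E_i^{(m)},\E_i^{*(m)}$ for their divided powers. The crystal data are
$\ep_i,\ep_i^*$, $\tE_i,\tE_i^*$, $\tF_iX=\ang i\hconv X$ and
$\tF_i^*X=X\hconv\ang i$. For $X$ simple and $m=\ep_i(X)$, put
\[
\Em_iX:=\E_i^{(m)}X\simeq\tE_i^{\,m}X,\qquad\text{so that}\qquad
X\simeq\ang i^{\circ m}\hconv\Em_iX,
\]
and define $\Em_i^*X$ similarly. We have
\begin{gather}
\de_i(X):=\de(\ang i,X)=\ep_i(X)+\ep_i^*(X)+(\al_i,\wt X),\label{eq:di}\\
\La(\ang i,X)=2\ep_i(X)+(\al_i,\wt X),\label{eq:Li}\\
\de_i(\tF_iX)=\de_i(\tF_i^*X)=\max(\de_i(X)-1,0),\label{eq:diF}
\end{gather}
and $\tF_i\tF_i^*X\simeq\tF_i^*\tF_iX$ if $\de_i(X)\ge2$; see \cite{LV11},
\cite[Corollary 3.8]{KKOP18} and \cite[Proposition 1.4]{TW16}. If $Y$ is simple
and $n=\ep_i(Y)$, the shuffle lemma gives (\cite[\S10.1]{KKKO18})
\begin{equation}\label{eq:shuffle}
\E_i^{(m+n)}(X\circ Y)\simeq q^{mn+n(\al_i,\wt X)}\,\Em_iX\circ\Em_iY .
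\end{equation}
Reversing words is a graded automorphism of $R(\beta)$. It reverses the order of
convolution products and exchanges starred and unstarred notions. We call it the
\emph{mirror symmetry}.

\subsection{The categories $\Cwv$}
For an $R(\beta)$-module $X$, let $\gW(X)$ be the set of $\gamma$ with
$e(\gamma,\beta-\gamma)X\ne0$, and let $\gW^*(X)=\beta-\gW(X)$. Both sets are
additive under convolution. The subcategories $\Cw$ and $\catC_{*,v}$ are defined
by the conditions $\gW(X)\subset w\rl_-$ and $\gW^*(X)\subset v\rl_+$,
respectively, and $\Cwv=\Cw\cap\catC_{*,v}$.

Cutting the cuspidal decomposition at $w$ gives the following
(\cite[\S2]{TW16}, \cite[\S2]{KKOP18}).
\begin{enumerate}[(C)]
\item The map $(X',X'')\mapsto X'\hconv X''$ is a bijection
$\Irr\catC_{*,w}\times\Irr\Cw\to\Irr(R\gmod)$. For each such pair,
$\La(X',X'')=-(\wt X',\wt X'')$, and both $X'\circ X''$ and its head have
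restriction $X'\otimes X''$ under $e(-\wt X',-\wt X'')$.
\end{enumerate}

\begin{lem}\label{lem:ufd}
The ring $A(\Cwv)$ is factorial.
\end{lem}
\begin{proof}
For $X=X'\hconv X''$ as in (C), put $\gamma(X)=-\wt X'\in\gW(X)$. We have
$\gW(X'\circ X'')\subset\gamma(X)+w\rl_-$, and a composition factor $S$ of
$X'\circ X''$ other than the head has $\gamma(X)\notin\gW(S)$. Hence
$\gamma(S)\in\gamma(X)+(w\rl_-\setminus\{0\})$. By unitriangularity,
multiplication is an isomorphism $A(\catC_{*,w})\otimes A(\Cw)\to A$. The
heights in the two factors give two $\Z_{\ge0}$-gradings of the domain $A$, with
degree zero parts $A(\Cw)$ and $A(\catC_{*,w})$. So each of these subrings
contains all divisors in $A$ of its non-zero elements. The same is then true of
$A(\Cwv)=A(\Cw)\cap A(\catC_{*,v})$, which is therefore factorial.
\end{proof}

For $v\le w$ and a dominant weight $\la$, the \emph{determinantial module}
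$\dM(w\la,v\la)$ is a real simple module of $\Cwv$ of weight $w\la-v\la$. Its
class is the unipotent quantum minor $D(w\la,v\la)$. We need three properties.
For the first two see \cite[\S9.1]{KKKO18} and \cite[\S\S1, 4]{KKOP18}; for the
third see \cite[\S4, Theorem 4.4]{KKOP23}.
\begin{enumerate}[(D1)]
\item If $s_iw<w$, $v<s_iv$ and $P=\dM(w\la,v\la)$, then
$\ep_i(P)=-(\al_i,w\la)$, $\ep_i^*(P)=(\al_i,v\la)$,
$\Em_iP\simeq\dM(s_iw\la,v\la)$ and $\Em_i^*P\simeq\dM(w\la,s_iv\la)$. In
particular $\de_i(P)=0$.
\item For $y,z\in\weyl$, we have $D(y\rho,z\rho)\ne0$ if and only if $z\le y$.
If $b=(\al_i,z\rho)>0$, then $\E_i^{*(b)}D(y\rho,z\rho)=D(y\rho,s_iz\rho)$.
\item The module $C=\dM(w\rho,v\rho)$ is central in $\Cwv$, and
$\La(X,C)=(w\rho+v\rho,\wt X)$ for all $X\in\Irr\Cwv$.
\end{enumerate}

\subsection{Quantum cluster algebras and monoidal seeds}
Let $\J=\J^\ex\sqcup\J^\fr$ be a finite set. A \emph{quantum seed} $\Sigma$
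consists of a skew-symmetric integer matrix $L=(l_{jk})$, algebraically
independent elements $\xi_j$ of a skew field with
$\xi_j\xi_k=q^{l_{jk}}\xi_k\xi_j$, and an integer $\J\times\J^\ex$ matrix $\tB$
with skew-symmetric principal part and $(L\tB)_{jk}=2\delta_{jk}$. Let
$\xi(\bfa)$, $\bfa\in\Z^\J$, be the bar-invariant monomials. Let $\bfb$ be the
$k$-th column of $\tB$, put $\bfb^\pm=\max(\pm\bfb,0)$, and let $E$ be the
involution of $\Z^\J$ which sends $\bfe_k$ to $\bfb^--\bfe_k$ and fixes the other
basis vectors. The mutation at $k$ is given by (\cite[\S\S3, 4]{BZ05})
\begin{equation}\label{eq:mut}
\xi_k'=\xi(\bfb^+-\bfe_k)+\xi(\bfb^--\bfe_k),\qquad
\mu_kL=E^{T}LE,\qquad \mu_k\tB=E\tB F,
\end{equation}
for a certain integer matrix $F$, and it is again a quantum seed. Let
$\mathcal T_\Sigma$ be the $\Z[q^{\pm1/2}]$-algebra generated by all $\xi_j$ and
by the $\xi_j^{-1}$ with $j\in\J^\ex$. The algebra $\ca(\Sigma)$ is generated by
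the variables of all seeds $\Sigma'$ obtained from $\Sigma$ by mutations, and
$\uca(\Sigma)=\bigcap_{\Sigma'}\mathcal T_{\Sigma'}$.

Let $\cM=(M_j)_{j\in\J}$ be a family of pairwise commuting real modules in a
subcategory $\cC$, taken self-dual. Its \emph{monomials} are the real modules
$\cM(\bfa)=\mathop{\circ}_jM_j^{\circ a_j}$ with $\bfa\in\Z_{\ge0}^\J$. Put
\[
L=\bigl(-\La(M_j,M_k)\bigr)_{j,k},\qquad
\omega(\bfa)=\textstyle\sum_ja_j\wt M_j,\qquad
\xi_j=q^{-(\wt M_j,\wt M_j)/4}[M_j]_q ,
\]
so that $\xi_j\xi_k=q^{l_{jk}}\xi_k\xi_j$. Following \cite{KKKO18}, $(\cM,\tB)$
is a \emph{quantum monoidal seed} if $\tB$ is an integer $\J\times\J^\ex$ matrix
with skew-symmetric principal part and
\begin{equation}\label{eq:compat}
(L\tB)_{jk}=2\delta_{jk},\qquad\omega\tB=0 .
\end{equation}
It \emph{admits a mutation} at $k\in\J^\ex$ if there are a real $M_k'\in\cC$ with
$\de(M_k,M_k')=1$ and an exact sequence
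$0\to\cM(\bfb^+)\to M_k\circ M_k'\to\cM(\bfb^-)\to0$ such that the following
holds. The normalized class of $M_k'$ is $\xi_k'$, and replacing $M_k$ by $M_k'$
gives a quantum monoidal seed with matrices $\mu_kL$ and $\mu_k\tB$. The seed is
\emph{completely admissible} if it admits all successive mutations.

\section{Laurent families and their mutations}\label{sec:criterion}

{\em In this section, $\cC$ is a subcategory such that $A(\cC)$ is factorial.}
Divisibility refers to $A(\cC)$.

\subsection{Divisibility}

\begin{lem}\label{lem:div}
Let $M,X\in\Irr\cC$, with $M$ real.
\begin{enumerate}[\rm(i)]
\item If $[M]$ divides $[X]$, then $X\simeq M\circ Y$ for some $Y\in\Irr\cC$
commuting with $M$.
\item If $[M]$ divides $[M\hconv X]$ or $[X\hconv M]$, then $M$ commutes with
$X$.
\item Let $N\in\cC$ be such that $[N]$ is coprime to $[M]$. If $M$ commutes with
all composition factors of $X\circ N$, then $M$ commutes with $X$.
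\end{enumerate}
\end{lem}
\begin{proof}
(i) This is \cite[Theorem 4.1]{KK19}; we give the argument because our
coefficients are rational. Write $[X]=[M]\sum_{Y\in\mathcal Y}c_Y[Y]$ with all
$c_Y\ne0$. If $Y$ maximizes $\La(M,-)$ on $\mathcal Y$, then by (R1)--(R3) the
coefficient of $[M\hconv Y]$ on the right is $c_Y$. So $X\simeq M\hconv Y$.
Likewise $X\simeq Y'\hconv M$ for every $Y'$ which maximizes $\La(-,M)$ on
$\mathcal Y$, and this maximum is $\La(X,M)$. Since $\La(X,M)\le\La(Y,M)$ by
(R2), we may take $Y'=Y$. Thus $M\hconv Y\simeq Y\hconv M$, and (R1) applies.

(ii) By (i), the head in question is $M\circ Y\simeq Y\circ M$ with $Y$ commuting
with $M$. By (R1), $X\simeq Y$.

(iii) The composition factors of $M\circ X\circ N$ are the modules $M\circ S$,
where $S$ is a composition factor of $X\circ N$. So $[M]$ divides the class of
the quotient $(M\hconv X)\circ N$. Hence it divides $[M\hconv X]$, and (ii)
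applies.
\end{proof}

\begin{definition}\label{def:pre}
A family $\cM=(M_j)_{j\in\J}$ of pairwise commuting real modules of $\cC$, with
$\J=\J^\ex\sqcup\J^\fr$ finite, is a \emph{pre-seed} if
\begin{enumerate}[(a)]
\item every $X\in\Irr\cC$ commuting with all $M_j$ is an $\cM$-monomial,
\item $\bfa\in\Z_{\ge0}^\J$ is determined by $\wt\cM(\bfa)$ and the integers
$\La(M_j,\cM(\bfa))$, $j\in\J$; equivalently, $\ker L\cap\ker\omega=0$ in
$\Z^\J$,
\item $M_j$ is central in $\cC$ for $j\in\J^\fr$, and for each $j\in\J^\ex$ there
is $X\in\Irr\cC$ with $\de(M_j,X)=1$.
\end{enumerate}
\end{definition}

By (b), distinct monomials are not isomorphic. This property together with (a)
is the definition of a \emph{Laurent family}. For the rest of this section, $\cM$
is a pre-seed and $x_j=[M_j]$.

\begin{lem}\label{lem:prime}
The $x_j$ are pairwise non-associate prime elements of $A(\cC)$.
\end{lem}
\begin{proof}
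The $x_j$ are algebraically independent by (b), and
$A(\cC)\subset\Q[x_j^{\pm1}\mid j\in\J]$ by \eqref{eq:absorb} and (a). Suppose
that a Laurent monomial $x^\bfa$ lies in $A(\cC)$. Lemma~\ref{lem:div}\,(i) gives
$x^\bfa=[Y]$ with $\cM(\bfa^-)\circ Y\simeq\cM(\bfa^+)$. Then $Y$ commutes with
all $M_j$ by (R2), so $\bfa\ge0$ by (a). Now a divisor of $x_j$ is a unit of the
Laurent ring, hence a scalar multiple of $x^\bfa$ with $0\le\bfa\le\bfe_j$. The
assertion follows.
\end{proof}

\subsection{Mutations}

\begin{prop}\label{prop:exchange}
For $k\in\J^\ex$ there is a real module $M_k'\in\cC$ with the following
properties, where $\cM'$ is $\cM$ with $M_k$ replaced by $M_k'$.
\begin{enumerate}[\rm(i)]
\item $\de(M_j,M_k')=\delta_{jk}$ for all $j\in\J$, and no $x_j$ divides
$[M_k']$.
\item There is an exact sequence
$0\to\cM(\bfu)\to M_k\circ M_k'\to\cM(\bfv)\to0$, where $\bfu$ and $\bfv$ have
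disjoint supports not containing $k$. Moreover $L(\bfu-\bfv)=2\bfe_k$.
\item Every $X\in\Irr\cC$ commuting with all $M_j$, $j\ne k$, is an
$\cM$-monomial or an $\cM'$-monomial.
\item $\cM'$ is a pre-seed. Its data are $L'=E^TLE$ and $\omega'=\omega E$, where
$E$ sends $\bfe_k$ to $\bfv-\bfe_k$ and fixes the other $\bfe_j$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $X\in\Irr\cC$ with $\de(M_k,X)=1$. By \eqref{eq:absorb} there is a
monomial $N$ in the $M_j$, $j\ne k$, such that all composition factors $S$ of
$X\circ N$ commute with these $M_j$. We have $\de(M_k,S)\le1$ by (R2). By
Lemmas~\ref{lem:prime} and \ref{lem:div}\,(iii), equality holds for some $S$. So
there are simple modules $S\in\cC$ with $\de(M_j,S)=\delta_{jk}$ for all $j$. Let
$M_k'$ be one of minimal height, and put $x'=[M_k']$.

If $x_j$ divides $x'$, then $M_k'\simeq M_j\circ Y$ with $Y$ commuting with
$M_j$, and $\de(M_l,Y)=\delta_{lk}$ for all $l$. For $j=k$ this is absurd, and
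for $j\ne k$ it contradicts minimality.

\smallskip\noindent
(ii) By (R2) and (R3), $U=M_k'\hconv M_k$ and $V=M_k\hconv M_k'$ commute with all
$M_j$. So $U\simeq\cM(\bfu)$ and $V\simeq\cM(\bfv)$ by (a), and (R4) gives the
exact sequence. Thus
\begin{equation}\label{eq:exch}
x_kx'=x^\bfu+x^\bfv .
\end{equation}
We have $u_k=v_k=0$ by Lemma~\ref{lem:div}\,(ii). The supports are disjoint
because no $x_j$ with $j\neq k$ divides $x_kx'$. As $M_j$ commutes with $M_k$,
the equality cases of (R2) give
\begin{equation}\label{eq:column}
\bigl(L(\bfu-\bfv)\bigr)_j=\La(U,M_j)+\La(M_j,V)
=2\de(M_j,M_k)+2\de(M_j,M_k')=2\delta_{jk}.
\end{equation}

Next we show that $M_k'$ is real (compare \cite[\S3.2]{KKKO18}). The module
$M_k\circ M_k'\circ M_k'$ has exactly two composition factors, $U\circ M_k'$ and
$V\circ M_k'$. If $M_k'\circ M_k'$ were not simple, both would be of the form
$M_k\circ S$. But $x_k$ does not divide $x^\bfu x'$.

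\smallskip\noindent
(iii) For $n\gg0$, the element $[X]x_k^n$ is a sum of classes of $\cM$-monomials,
by \eqref{eq:absorb}, (R2) and (a). Multiply it by $x'^{\,n}$ and eliminate the
products $x_kx'$ by \eqref{eq:exch}. We find that $[X](x^\bfu+x^\bfv)^n$ is a sum
of classes of $\cM$-monomials and $\cM'$-monomials. These modules are simple, so
the simple module $X\circ U^{\circ n}$ is one of them. The primes $x_j$ do not
divide $x'$, so we can cancel $x^{n\bfu}$ and obtain (iii).

\smallskip\noindent
(iv) An $\cM$-monomial commuting with $M_k'$ does not involve $M_k$. Hence (iii)
gives (a) for $\cM'$. For $j\ne k$ we have
$\La(M_j,M_k')=\La(M_j,V)-\La(M_j,M_k)$, and $\wt M_k'=\wt V-\wt M_k$. This gives
the formulas for $L'$ and $\omega'$, and hence (b), since $E$ is invertible.
Condition (c) is unchanged for $j\ne k$, and it holds for $M_k'$ because
$\de(M_k',M_k)=1$.
\end{proof}

\begin{thm}\label{thm:criterion}
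There is a unique matrix $\tB$ satisfying \eqref{eq:compat}. The pair $(\cM,\tB)$
is a completely admissible quantum monoidal seed of $\cC$, and all its mutations
are pre-seeds. The quantum seed $\Sigma=((\xi_j),L,\tB)$ satisfies
\[
\ca(\Sigma)\subset K(\cC)\subset\uca(\Sigma).
\]
\end{thm}
\begin{proof}
Uniqueness follows from (b). For existence, take as $k$-th column the vector
$\bfb=\bfu-\bfv$ of Proposition~\ref{prop:exchange}. Then $\bfb^+=\bfu$,
$\bfb^-=\bfv$, and \eqref{eq:compat} holds. The matrix $\tB^TL\tB$ is
skew-symmetric and is twice the transpose of the principal part of $\tB$. So
$(\cM,\tB)$ is a quantum monoidal seed.

By \eqref{eq:mut} we have $L'=\mu_kL$ and $\omega'\mu_k\tB=\omega\tB F=0$. Thus
$\mu_k\tB$ satisfies \eqref{eq:compat} for the pre-seed $\cM'$, and by uniqueness
it is the matrix attached to $\cM'$.

The $\xi_j$ are algebraically independent by (b). Apply \eqref{eq:absorb} to the
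product of the $M_j$ with $j\in\J^\ex$. Since the frozen modules are central, (a)
shows that every element of $K(\cC)$ becomes a polynomial in the $\xi_j$ after
right multiplication by a monomial in the exchangeable $\xi_j$. Hence these
monomials form a right Ore set, the localization is $\mathcal T_\Sigma$, and
\begin{equation}\label{eq:laurent}
K(\cC)\subset\mathcal T_\Sigma .
\end{equation}

It remains to check the powers of $q$ in the exchange relation. The rule
$[X]_q\mapsto q^{-(\wt X,\wt X)/2}[X^*]_q$, $q^{1/2}\mapsto q^{-1/2}$ is a ring
anti-involution of $K(\cC)$. It fixes the normalized classes of self-dual simple
modules, so its extension to the skew field of fractions fixes all $\xi(\bfa)$.
By the exact sequence, the normalized class of $M_k'$ is
$q^{a}\xi(\bfu-\bfe_k)+q^{b}\xi(\bfv-\bfe_k)$ for some $a,b\in\frac12\Z$. It is
fixed and $\bfu\ne\bfv$, so $a=b=0$.

Thus $(\cM,\tB)$ admits a mutation at every $k\in\J^\ex$, and the result is again
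a pre-seed with its attached matrix. By induction it is completely admissible,
all cluster variables lie in $K(\cC)$, and \eqref{eq:laurent} holds for every
seed.
\end{proof}

\section{The operators $\K_i$ and $\F_i$}\label{sec:operators}

Fix $i\in I$, and write $\Em=\Em_i$, $\Em^*=\Em_i^*$. Let $\cZ$ be the set of
simple modules commuting with $\ang i$. Let $\cZ^\circ\subset\cZ$ consist of
those which are not of the form $\ang i\circ Q$. We study both operators through
the two maps $\Em$ and $\Em^*$ on $\cZ$.

\subsection{Products and R-matrices}
For a simple module $X$ with $\ep_i(X)=0$, define
\[
\K_iX=\tF_i^{\,\de_i(X)}X\in\cZ,\qquad \F_iX=\Em^*\K_iX .
\]
Let $P\in\cZ$. Since $P\simeq\tF_i^{\,\ep_i(P)}\Em P$, formulas \eqref{eq:diF}
and \eqref{eq:di} give
\begin{equation}\label{eq:factor}
\begin{gathered}
P\simeq\ang i^{\circ n(P)}\circ\K_i\Em P,\\
n(P):=\ep_i(P)-\de_i(\Em P)=\ep_i^*(P)-\ep_i^*(\Em P)\ge0 .
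\end{gathered}
\end{equation}
As $n(\ang i\circ P)=n(P)+1$, we have $P\in\cZ^\circ$ if and only if $n(P)=0$. So
$\Em$ is a bijection from $\cZ^\circ$ to the set of simple modules with
$\ep_i=0$, and $\K_i$ is its inverse. By mirror symmetry, $\Em^*$ is a bijection
from $\cZ^\circ$ to the set of simple modules with $\ep_i^*=0$. Hence $\F_i$ is a
bijection between these two sets, and $\F_i\Em P\simeq\Em^*P$ for all $P\in\cZ$.

\begin{remark}
This $\K_i$ is the operator of \cite{KKOP26}. This $\F_i$ is Saito's reflection
\cite{Sai94}, which is how the reflection functor used in \cite{KKOP26} acts on
simple modules. Indeed, put $d=\de_i(X)=\varphi_i^*(X)$, $b=\ep_i^*(X)$ and
$Y=\Em^*X$. Then $\de_i(Y)=d+b$, so
$\K_iX\simeq\tF_i^{\,d}\tF_i^{*b}Y\simeq\tF_i^{*b}\tF_i^{\,d}Y$. Also
$\ep_i^*(\tF_i^{\,d}Y)=0$ by \eqref{eq:di} and \eqref{eq:diF}. Hence
$\F_iX\simeq\tF_i^{\,d}\,\Em^*X$.
\end{remark}

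\begin{lem}\label{lem:E}
Let $P,Q\in\cZ$.
\begin{enumerate}[\rm(i)]
\item $P\circ Q$ is simple if and only if $\Em P\circ\Em Q$ is simple. In that
case $\Em(P\circ Q)\simeq\Em P\circ\Em Q$.
\item If $P$ or $Q$ is real, then
\[
\La(\Em P,\Em Q)=\La(P,Q)+\ep_i(P)\ep_i^*(Q)-\ep_i^*(P)\ep_i(Q).
\]
In particular $\de(\Em P,\Em Q)=\de(P,Q)$.
\end{enumerate}
Both statements remain true, with the same formula, if $\Em$ is replaced by
$\Em^*$.
\end{lem}
\begin{proof}
Put $m=\ep_i(P)$, $n=\ep_i(Q)$ and $T=\E_i^{(m+n)}$. There are surjections
\[
\ang i^{\circ(m+n)}\circ\Em P\circ\Em Q\twoheadrightarrow
\ang i^{\circ n}\circ P\circ\Em Q\simeq P\circ\ang i^{\circ n}\circ\Em Q
\twoheadrightarrow P\circ Q .
\]
So $T$ kills no non-zero quotient of $P\circ Q$. Applying this to $Q\circ P$ and
dualizing, $T$ kills no non-zero submodule of $P\circ Q$ either. Since $T$ is
exact and $T(P\circ Q)\simeq\Em P\circ\Em Q$ by \eqref{eq:shuffle}, simplicity of
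the latter implies that of $P\circ Q$. Conversely, if $P\circ Q$ is simple, then
$\ep_i(P\circ Q)=m+n$, and $T(P\circ Q)=\Em(P\circ Q)$ is simple. This proves
(i).

In (ii), one of $\Em P,\Em Q$ is real by (i). The map $T(\mathbf r_{P,Q})$ is
non-zero, so it is a multiple of $\mathbf r_{\Em P,\Em Q}$ by (R1). Comparing
degrees by \eqref{eq:shuffle}, we get
\[
\La(\Em P,\Em Q)=\La(P,Q)+n(\al_i,\wt P)-m(\al_i,\wt Q).
\]
Now substitute $(\al_i,\wt P)=-\ep_i(P)-\ep_i^*(P)$, and similarly for $Q$. The
mirror symmetry exchanges $P$ with $Q$ and $\ep_i$ with $\ep_i^*$, so it leaves
the correction term unchanged.
\end{proof}

\begin{coro}\label{cor:KF}
On simple modules with $\ep_i=0$, the operators $\K_i$ and $\F_i$ preserve simple
convolution products and reality. They preserve $\de(X,Y)$ if $X$ or $Y$ is real,
and $\F_i$ then also preserves $\La(X,Y)$. Moreover $\wt\F_iX=s_i\wt X$.
\end{coro}
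\begin{proof}
If $X\circ Y$ is simple, then so is $\K_iX\circ\K_iY$ by Lemma~\ref{lem:E}. It is
sent to $X\circ Y$ by $\Em$, and it has $\ep_i=\de_i(X)+\de_i(Y)=\de_i(X\circ Y)$.
So it is $\K_i(X\circ Y)$. The other statements on products, $\de$ and $\La$
follow by applying Lemma~\ref{lem:E} for $\Em$ and $\Em^*$ to $\K_iX$ and
$\K_iY$. Finally $(\al_i,\wt\Em P)=\ep_i(P)-\ep_i^*(P)$ for $P\in\cZ$, so
$\wt\Em^*P=s_i\wt\Em P$.
\end{proof}

\subsection{Stability of $\Cwv$}
In this subsection we assume that $s_iw<w$ and $v<s_iv$. Then $\ang i\in\Cwv$,
the function $\ep_i$ vanishes on $\Irr\catC_{s_iw,v}$, and $\ep_i^*$ vanishes on
$\Irr\catC_{w,s_iv}$. The next lemma can be extracted from \cite[\S2.3]{TW16}; we
give a direct proof.

\begin{lem}\label{lem:stable}
For $P\in\cZ$, we have
\[
\Em P\in\catC_{s_iw,v}\iff P\in\Cwv\iff\Em^*P\in\catC_{w,s_iv}.
\]
Hence $\K_i$ maps $\Irr\catC_{s_iw,v}$ into $\Irr\Cwv$, and $\F_i$ maps it
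bijectively onto $\Irr\catC_{w,s_iv}$.
\end{lem}
\begin{proof}
Put $\beta=-\wt P$, $m=\ep_i(P)$ and $m^*=\ep_i^*(P)$, so that
$m+m^*=(\al_i,\beta)$. Let $\gamma\in\gW(P)$ and $t=m-(\al_i,\gamma)$, and let
$X\otimes Y$ be a simple subquotient of $e(\gamma,\beta-\gamma)P$. Then
$\ep_i(X)\le m$ and $\ep_i^*(Y)\le m^*$. The inequalities $\de_i(X)\ge0$ and
$\de_i(Y)\ge0$ give $\ep_i^*(X)\ge-t$ and $\ep_i(Y)\ge t$. Whatever the sign of
$t$, it follows that $\gamma+t\al_i\in\gW(P)$. So $\gW(P)$ is stable under the
involution $\gamma\mapsto s_i\gamma+m\al_i$; that is,
$s_i\gW(P)=\gW(P)-m\al_i$. Since
$m\al_i+\gW(\Em P)\subset\gW(P)\subset\gW(\Em P)+\{0,\dots,m\}\al_i$, we obtain
\begin{equation}\label{eq:W}
\gW(\Em P)\subset s_i\gW(P)\subset\gW(\Em P)-\Z_{\ge0}\al_i .
\end{equation}
As $-\al_i\in s_iw\rl_-$, this shows that $P\in\Cw$ if and only if
$\Em P\in\catC_{s_iw}$. Also $P\in\catC_{*,v}$ if and only if
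$\Em P\in\catC_{*,v}$, because $\gW^*(\Em P)\subset\gW^*(P)$ and
$\ang i\in\catC_{*,v}$. This is the first equivalence. The second follows in the
same way from the mirror image of \eqref{eq:W}, using $-\al_i\in s_iv\rl_+$ and
$\ang i\in\Cw$.
\end{proof}

The following dichotomy is essentially \cite[Theorem 3.3]{KKOP26}. In the second
case we write down the required module.

\begin{prop}\label{prop:frozen}
Assume in addition that $v\le w$. If $s_iv\not\le s_iw$, then $\ang i$ is central
in $\Cwv$. If $s_iv\le s_iw$, then $\de_i(X)=1$ for some $X\in\Irr\Cwv$.
\end{prop}
\begin{proof}
Let $C=\dM(w\rho,v\rho)$. By (D1), we have $C\in\cZ$ and
\[
n(C)=(\al_i,v\rho)-\ep_i^*\bigl(\dM(s_iw\rho,v\rho)\bigr).
\]
By (D2), $n(C)=0$ if and only if $s_iv\le s_iw$. If $n(C)>0$, then $\ang i$ is a
convolution factor of the central module $C$, so it is central by (R2).

Suppose that $n(C)=0$. Since $\ep_i(C)>0$, we can put
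\[
X=C^{\circ N}\hconv\tE_iC,
\]
with $N$ so large that $X$ commutes with $C$; see \eqref{eq:absorb}. The module
$\ang i\circ C^{\circ N}\simeq C^{\circ N}\circ\ang i$ is real. So its product
with $\tE_iC$ has a simple head, and this product surjects onto both
$\ang i\hconv X$ and $C^{\circ N}\circ C$. Hence
$\ang i\hconv X\simeq C^{\circ(N+1)}$. This module is
$\K_i\bigl((\Em C)^{\circ(N+1)}\bigr)$ by Corollary~\ref{cor:KF}, so it lies in
$\cZ^\circ$. Therefore $\de_i(X)\ne0$, and $\de_i(X)=1$ by \eqref{eq:diF}.

It remains to see that $X\in\Cwv$. As $X\simeq\tE_i(C^{\circ(N+1)})$, we have
$X\in\catC_{*,v}$. Write $X\simeq X'\hconv X''$ as in (C). Then
$\gW^*(X'')\subset\gW^*(X)$, so $X''\in\Cwv$. Put $\mu=w\rho+v\rho$. Since $C$
commutes with both $X$ and $X''$, we can compute $\La(X,C)$ in two ways, by (R2),
(D3) and (C):
\begin{align*}
\La(X,C)&=\La(C^{\circ(N+1)},C)-\La(\ang i,C)=(\mu,\wt X),\\
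\La(X,C)&=\La(X',C)+\La(X'',C)=-(w\rho-v\rho,\wt X')+(\mu,\wt X'')\\
&=(\mu,\wt X)-2(w\rho,\wt X').
\end{align*}
Thus $(w\rho,\wt X')=0$. Since $-\wt X'\in w\rl_+$, this forces $X'\simeq\one$.
So $X\simeq X''\in\Cwv$.
\end{proof}

\section{Construction of monoidal seeds in $\Cwv$}\label{sec:main}

Let $v\le w$, and let $\uw=(i_1,\dots,i_r)$ be a reduced expression of $w$. Put
$w_{\ge k}=s_{i_k}\cdots s_{i_r}$, $v_{\ge1}=v$ and
$v_{\ge k+1}=\min(v_{\ge k},s_{i_k}v_{\ge k})$. The lifting property of the
Bruhat order gives $v_{\ge k}\le w_{\ge k}$. As in \cite[\S6.2]{KKOP26}, set
\[
\J=\{k\mid v_{\ge k}=v_{\ge k+1}\},\qquad
\J^\fr=\{k\in\J\mid s_{i_k}v_{\ge k}\not\le w_{\ge k+1}\},\qquad
\J^\ex=\J\setminus\J^\fr .
\]
Let $\G_k=\K_{i_k}$ if $k\in\J$ and $\G_k=\F_{i_k}$ otherwise, and define
\[
\seed_{\uw,v}=(M_k)_{k\in\J},\qquad M_k=\G_1\cdots\G_{k-1}\ang{i_k}.
\]
By Lemma~\ref{lem:stable}, each $\G_k$ is applied to a simple module of
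$\catC_{w_{\ge k+1},v_{\ge k+1}}$ and yields one of
$\catC_{w_{\ge k},v_{\ge k}}$.

\begin{thm}\label{thm:pre}
The family $\seed_{\uw,v}$ is a pre-seed of $\Cwv$.
\end{thm}
\begin{proof}
We use induction on $r$. If $r=0$, the family is empty and $\one$ is the only
simple module. Let $r>0$ and $i=i_1$. By induction, the modules
$N_k=\G_2\cdots\G_{k-1}\ang{i_k}$, $k\in\J\setminus\{1\}$, form a pre-seed
$\mathcal N$ of $\catC_{s_iw,v_{\ge2}}$, with frozen set $\J^\fr\setminus\{1\}$.

If $s_iv<v$, then $\seed_{\uw,v}=\F_i\mathcal N$. By Lemma~\ref{lem:stable} and
Corollary~\ref{cor:KF}, $\F_i$ is a bijection
$\Irr\catC_{s_iw,s_iv}\to\Irr\Cwv$ which respects everything occurring in
Definition~\ref{def:pre}. So $\seed_{\uw,v}$ is a pre-seed.

Let $v<s_iv$. Then $M_1=\ang i$, and $M_k=\K_iN_k$ for $k>1$. These modules are
real and commute pairwise by Corollary~\ref{cor:KF}. We check the three
conditions.

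\smallskip\noindent
(a) Let $P\in\Irr\Cwv$ commute with all $M_k$. Then $P\in\cZ$. By
Lemmas~\ref{lem:stable} and \ref{lem:E}, $\Em P$ lies in $\catC_{s_iw,v}$ and
commutes with all $N_k$, so it is an $\mathcal N$-monomial. By \eqref{eq:factor}
and Corollary~\ref{cor:KF}, $P$ is a monomial in the $M_k$.

\smallskip\noindent
(b) Let $U,V$ be monomials of the same weight with $\La(M_k,U)=\La(M_k,V)$ for
all $k$. They have the same $\ep_i$ by \eqref{eq:Li}, and then the same $\ep_i^*$
by \eqref{eq:di}. So the $\mathcal N$-monomials $\Em U$ and $\Em V$ have the same
weight, and $\La(N_k,\Em U)=\La(N_k,\Em V)$ by Lemma~\ref{lem:E}. Hence $U$ and
$V$ have the same exponents at all $k>1$. The weight determines the exponent at
$1$.

\smallskip\noindent
(c) For $k=1$ this is Proposition~\ref{prop:frozen}. Let $k>1$. If
$\de(N_k,X)=1$ with $X\in\Irr\catC_{s_iw,v}$, then $\de(M_k,\K_iX)=1$. Suppose
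instead that $N_k$ is central. By Lemmas~\ref{lem:stable} and \ref{lem:E}, $M_k$
commutes with all modules of $\cZ$ which lie in $\Cwv$. For $X\in\Irr\Cwv$ and
$n\gg0$, these include all composition factors of $X\circ\ang i^{\circ n}$. The
class $[\ang i]$ has height one, so it is prime in the factorial ring $A(\Cwv)$.
It does not divide $[M_k]$, by Lemma~\ref{lem:div}\,(i), because
$M_k\in\cZ^\circ$. Hence $M_k$ commutes with $X$ by Lemma~\ref{lem:div}\,(iii).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:ufd} and Theorem~\ref{thm:pre}, we can apply
Theorem~\ref{thm:criterion} to $\cC=\Cwv$ and $\cM=\seed_{\uw,v}$.
\end{proof}

\begin{remark}
In \cite{KKOP26} the exchange matrix of $\seed_{\uw,v}$ is presented as a
submatrix of the exchange matrix of a seed of $\Cw$. By
Theorem~\ref{thm:criterion}, only one matrix makes $\seed_{\uw,v}$ a quantum
monoidal seed with frozen set $\J^\fr$. So the algebras $\ca_{\uw,v}$ and
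$\uca_{\uw,v}$ there and here are the same.
\end{remark}

\section{Complements}\label{sec:compl}

\subsection{Leclerc's seed and mutation invariance}
For $1\le k\le r$, put $w_{\le k}=s_{i_1}\cdots s_{i_k}$,
$v_{\le k}=v\,v_{\ge k+1}^{-1}$ and
$D_k=\dM(w_{\le k}\La_{i_k},v_{\le k}\La_{i_k})$. The next statement is
\cite[Proposition 6.10, Theorem 7.6]{KKOP26}. We prove (i) by the induction used
there, and deduce (ii) from it.

\begin{prop}\label{prop:Lec}
\begin{enumerate}[\rm(i)]
\item Each $D_k$ is a monomial in the $M_j$ with $j\le k$, in which $M_k$ has
exponent $1$ if $k\in\J$. So the members of $\seed_{\uw,v}$ are the prime factors
of the $D_k$, $k\in\J$, as in Leclerc's seed \cite{Lec16}.
\item The mutation class of $\seed_{\uw,v}$ is independent of $\uw$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $i=i_1$. We have $D_1\simeq\ang i$ if $1\in\J$, and $D_1\simeq\one$
otherwise. For $k>1$, put $y=s_{i_2}\cdots s_{i_k}$,
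$z=v_{\ge2}v_{\ge k+1}^{-1}$ and $\la=\La_{i_k}$. Then $z\le y<s_iy$. Also
$z<s_iz$, since $z$ is an initial segment of $v_{\ge2}$ and
$v_{\ge2}<s_iv_{\ge2}$. By (D1), $P=\dM(s_iy\la,z\la)$ lies in $\cZ$, and
$\Em P\simeq\dM(y\la,z\la)$ is the analogue of $D_k$ for $(i_2,\dots,i_r)$ and
$v_{\ge2}$. If $1\in\J$, then $D_k=P\simeq\ang i^{\circ n(P)}\circ\K_i\Em P$.
Otherwise $D_k\simeq\Em^*P\simeq\F_i\Em P$. Induction and Corollary~\ref{cor:KF}
give the first claim, and Lemma~\ref{lem:prime} gives the second.

(ii) It suffices to treat an expression $\uw'$ obtained from $\uw$ by a
commutation or braid move at the positions $a,\dots,b$, where $b=a+1$ or $a+2$.
The maps $u\mapsto\min(u,s_ju)$ satisfy the braid relations, so the move does not
change $(w_{\le k},v_{\le k})$ for $k<a$ or $k\ge b$. For $a<k\le b$, the letter
$i_k$ does not occur again up to position $b$, so
$D_k=\dM(w_{\le b}\La_{i_k},v_{\le b}\La_{i_k})$. Hence every $D_k$ with $k\ne a$
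is one of the corresponding modules for $\uw'$. By (i) and Lemma~\ref{lem:prime},
every $M_k$ with $k\ne a$ belongs to $\seed_{\uw',v}$.

Both families have $r-\ell(v)$ members. So either they are equal, or $a\in\J$ and
$M_a$ is replaced by another module $M'$ with prime class. In the second case
$M'$ is not a monomial of $\seed_{\uw,v}$, so it does not commute with $M_a$.
Thus $a\in\J^\ex$, and $M'\simeq M_a'$ by Proposition~\ref{prop:exchange}\,(iii).
Finally, the modules of a pre-seed determine its frozen set and its exchange
matrix.
\end{proof}

\subsection{The upper cluster algebra}
The following is a quantum version of the coprimality argument for upper bounds
in \cite{BFZ05}.

\begin{prop}
In Theorem~\ref{thm:criterion} we have $K(\cC)=\uca(\Sigma)$. In particular
$K(\Cwv)=\uca_{\uw,v}$.
\end{prop}
\begin{proof}
Put $K=K(\cC)$. Every element of $\uca(\Sigma)$ is carried into $K$ by right
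multiplication by a product of exchangeable $\xi_k$. So it suffices to show that
$z\in K$ whenever $z\in\uca(\Sigma)$, $k\in\J^\ex$ and $z\xi_k\in K$. Since
$z\in\mathcal T_{\mu_k\Sigma}$, there is a monomial $y$ in the variables of
$\mu_k\Sigma$ with $yz\in K$. Thus $y$ kills the image of $z\xi_k$ in the left
$K$-module $H=K/K\xi_k$. We show that $y$ acts injectively on $H$; then
$z\xi_k\in K\xi_k$, and $z\in K$.

The leading term argument in the proof of Lemma~\ref{lem:div}\,(i) shows that
right multiplication by $\xi_k$ stays injective after any base change from
$\Z[q^{\pm1/2}]$ to a field. Hence the weight spaces of $H$ are finitely
generated projective $\Z[q^{\pm1/2}]$-modules. Over $\Q$, at $q^{1/2}=1$, the
module $H$ becomes the domain $A(\cC)/(x_k)$. The image of $y$ in it is non-zero,
by Lemma~\ref{lem:prime} and Proposition~\ref{prop:exchange}\,(i). A map of
finitely generated projective modules over a domain which is injective on one
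fibre is injective. So $y$ acts injectively on $H$.
\end{proof}

\end{document}
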